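# Inverting the Burrows–Wheeler Transform in Sublinear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

The Burrows–Wheeler transform (BWT) is useful for compression because it can be undone. A binary string of length $n$ and its BWT each fit in $O(n/\log n)$ machine words, and since 2019 it has been known how to compute the BWT in $O(n/\sqrt{\log n})$ time. In the opposite direction, the best worst-case bound has remained the $O(n)$ time of the original 1994 algorithm. We close this gap and prove two results:

- The BWT of a length-$n$ string over $[0..\sigma)$ can be inverted deterministically in $O(n\log\sigma/\sqrt{\log n})$ time and in the optimal $O(n\log\sigma)$ bits of space. The same holds for the BWT of a string collection.
- For collections, the exponent $1/2$ cannot be improved, even for binary strings, unless it can also be improved for Counting Inversions and Dictionary Matching.

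Our starting point is the idea behind the hardness hierarchy of Kempa and Kociumaka [STOC 2025]: sparse, locally consistent anchors turn a problem on one long string into a problem on many short ones. Known constructions select anchors by reading the text, which here is the unknown output. We show how to select them from the BWT alone.

## 1 Introduction

The Burrows–Wheeler transform [BW94] permutes the symbols of a string according to the lexicographic order of the suffixes that follow them. It is the basis of block-sorting compressors such as bzip2, of the FM-index [FM05], and of compressed archives of sequencing reads [BCR13]. In all of these settings, recovering the data means *inverting* the transform.

In the word RAM, a length-$n$ string over $[0..\sigma)$ occupies $O(n/\log_\sigma n)$ words. For small alphabets, linear time is therefore not a natural limit, and the main compression tasks now take $O(n\log\sigma/\sqrt{\log n})$ time:

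- constructing the BWT [KK19];
- constructing compressed suffix arrays and suffix trees [KK23];
- computing the LZ77 factorization [KK24].

Inversion is missing from this list. The classical algorithm follows a permutation of the BWT positions, called the LF mapping, and obtains one symbol per step. Each step depends on the previous one and leads to an unrelated address, so packing offers no direct help. To our knowledge, no $o(n)$ worst-case bound was known for any alphabet.

> **Question.** *Can the BWT be inverted in sublinear time, and as fast as it can be constructed?*

### 1.1 Our Results

We give a positive answer to both parts.

**Theorem 1.1 (Sublinear-time BWT inversion).** *Let $2\le\sigma\le n$. Given the packed representation of a string $L\in[0..\sigma)^n$ that is the BWT of a string or of an ordered collection of strings, we can deterministically recover that string or collection, in packed form, with*

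- *running time $O(n\min\{1,\log\sigma/\sqrt{\log n}\})$,*
- *space usage $O(n\log\sigma)$ bits.*

The theorem covers both the definition with end markers and the original one with cyclic rotations (Section 2.4). The time is $o(n)$ whenever $\log\sigma=o(\sqrt{\log n})$. As a consequence, the algorithms of [KK23, KK24] keep their bounds when the text is available only through its BWT.

### 1.2 Hardness for String Collections

Kempa and Kociumaka [KK25] showed that many problems with this running time are at least as hard as *Dictionary Matching*. Their main step uses sparse anchors to replace the text with short fragments around the anchors. This produces an equivalent problem, *String Nesting*, which they then reduce to *Counting Inversions*. They do not consider inverting the BWT. We use their passage from a long string to short fragments as an algorithm, and we also add a new problem to their hierarchy.

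**Theorem 1.2 (Dictionary Matching → BWT Inversion).** *Let $\epsilon\in(0,\frac12]$ be a constant. Suppose that the length-$n$ BWT of every collection of binary strings can be inverted in $O(n/\log^{1/2+\epsilon}n)$ time. Then:*

- *the inversions of a length-$m$ array can be counted in $O(m\log^{1/2-\epsilon/5}m)$ time,*
- *Dictionary Matching on $N$ bits can be solved in $O(N/\log^{1/2+\epsilon/5}N)$ time.*

The best published bounds for these problems are $O(m\sqrt{\log m})$ [CP10] and $O(N/\sqrt{\log N})$ [KK25, KK26]. Our reduction produces collections of many short strings. It gives no lower bound for a single string, and whether Theorem 1.1 can be improved in that special case remains open.

### 1.3 Related Work

Earlier work on inversion reduces the working space [Sew01, KP10] or the number of cache misses. In particular, Kärkkäinen, Kempa, and Puglisi [KKP12] decode several symbols per step and run several walks at once. Brown and Langmead [BL26] recently obtained $O(n)$ time with working space proportional to the number of runs in the BWT.

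Closest to our algorithm are the external-memory methods of Ferragina, Gagie, and Manzini [FGM12] and of Bauer, Cox, and Rosone [BCR13]. They advance many LF walks together by scanning the BWT, and we borrow this idea. Their total work is at least linear.

String synchronizing sets, on which anchors are based, come from [KK19]. Cutting the text at positions defined by short contexts is also the idea of prefix-free parsing [BGK+19], which is used to construct the BWT. Our packed radix sort, and the outer loop of our reduction, follow [CP10, BGKS15, MNV16].

### 1.4 Organization of the Paper

Section 2 fixes the notation, and Section 3 outlines both proofs. Section 4 contains tools for packed sequences. In Section 5, we construct the anchors. We prove Theorem 1.1 in Section 6 and Theorem 1.2 in Section 7.

## 2 Preliminaries

### 2.1 Model of Computation

We work in the word RAM with word size $\Theta(\log n)$, where $n$ is the input length. We assume that $n$ exceeds a suitable constant. Logarithms are binary. A *packed* string over $[0..\sigma)$ uses $b=\lceil\log\sigma\rceil$ bits per symbol. Copying $t$ consecutive bits takes $O(1+t/\log n)$ time.

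### 2.2 Basic Definitions

We write $[i..j]$, $[i..j)$, and $(i..j]$ for integer intervals and for the corresponding fragments of strings, which are indexed from 1. Strings and tuples are compared lexicographically. The shortest period of $X$ is $\mathrm{per}(X)$.

A string is *primitive* if it is not a power of a shorter string. The rotations of a primitive string are distinct and primitive, and the smallest one is a *Lyndon word*. By the periodicity lemma [FW65], a string of length at least $p+p'$ with periods $p$ and $p'$ also has period $\gcd(p,p')$.

### 2.3 LF Mapping

The following definitions apply to every $L\in[0..\sigma)^n$, whether or not it is a BWT. We call the elements of $[1..n]$ *rows*. For a symbol $c$ and $x\in[0..n]$, let
$$\mathrm{step}_c(x)=|\{i: L[i]<c\}|+|\{i\le x: L[i]=c\}|.$$
For a string $X$, let $\mathrm{step}_X=\mathrm{step}_{X[1]}\circ\cdots\circ\mathrm{step}_{X[|X|]}$.

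The permutation $\mathrm{LF}(i)=\mathrm{step}_{L[i]}(i)$ sends each row to its position after a stable sort of $L$. We write $\Psi=\mathrm{LF}^{-1}$ and
$$\mathrm{read}(i,d)=L[\mathrm{LF}^{d-1}(i)]\cdots L[\mathrm{LF}(i)]\,L[i].$$
The *context* of row $i$ is the infinite string $\omega_i=L[\Psi(i)]\,L[\Psi^2(i)]\cdots$. Thus $\omega_{\mathrm{LF}^d(i)}=\mathrm{read}(i,d)\,\omega_i$, and applying $\Psi$ removes the first symbol of the context. Let $\mathrm{Rows}(X)$ be the set of rows whose context starts with $X$.

**Lemma 2.1 (see [GR93, FM05]).** *For every string $X$, all rows $i,j$, and every $d\ge0$:*

1. $\mathrm{Rows}(X)=(\mathrm{step}_X(0)..\mathrm{step}_X(n)]$.
2. $\mathrm{step}_X(x+1)-\mathrm{step}_X(x)\in\{0,1\}$ *for* $x\in[0..n)$.
3. $\mathrm{LF}^d(i)<\mathrm{LF}^d(j)$ *if and only if* $(\mathrm{read}(i,d),i)<(\mathrm{read}(j,d),j)$.

*Proof.* If $\mathrm{Rows}(X)=(x..y]$, then
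$$\mathrm{Rows}(cX)=\{\mathrm{LF}(i): i\in(x..y],\ L[i]=c\}=(\mathrm{step}_c(x)..\mathrm{step}_c(y)].$$
This gives (1) by induction. Property (2) holds for a single symbol and is preserved by composition. Property (3) follows by induction on $d$, since $\mathrm{LF}$ orders rows by $(L[i],i)$. ∎

### 2.4 Burrows–Wheeler Transform

**Definition 2.2 (BWT of a collection [BCR13]).** Let $T_1,\dots,T_q$ be strings over $[1..\sigma)$. Sort the pairs $(j,k)$ with $k\in[1..|T_j|+1]$ by the string $T_j[k..|T_j|]\cdot 0$, breaking ties by $j$. The BWT lists, in this order, the symbol $T_j[k-1]$ for each pair with $k>1$ and the end marker $0$ for each pair with $k=1$. The case $q=1$ is the BWT of a single string.

Row $j\in[1..q]$ represents the pair $(j,|T_j|+1)$. The LF mapping sends the row of $(j,k)$ to the row of $(j,k-1)$ if $k>1$, and into $[1..q]$ if $k=1$. Hence, the walk from row $j$ first returns to $[1..q]$ after $|T_j|+1$ steps, and
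$$\mathrm{read}(j,|T_j|+1)=0\,T_j. \tag{1}$$
*Inverting* the BWT means computing the packed string $0T_10T_2\cdots0T_q$.

In the original definition [BW94], $L$ lists the last symbols of the sorted rotations of a length-$n$ string $T$, and it comes with a row $r$ whose rotation is $T$. In that case, $T=\mathrm{read}(r,n)$.

### 2.5 String Synchronizing Sets

**Theorem 2.3 ([KK19]).** *Let $U$ be a string over an integer alphabet of size $|U|^{O(1)}$, and let $1\le\tau\le|U|/2$. In $O(|U|)$ time, one can deterministically construct a set $\mathsf S\subseteq[1..|U|-2\tau+1]$ of size at most $30|U|/\tau$ with two properties:*

- *Consistency: if $U[i..i+2\tau)=U[j..j+2\tau)$, then $i\in\mathsf S$ if and only if $j\in\mathsf S$.*
- *Density: for $i\in[1..|U|-3\tau+2]$, we have $\mathsf S\cap[i..i+\tau)=\emptyset$ if and only if $\mathrm{per}(U[i..i+3\tau-1))\le\tau/3$.*

### 2.6 Rank and Select Queries on Bitvectors

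A *rank* query counts the ones in a prefix of a bitvector. A *select* query returns the position of the $j$th one.

**Theorem 2.4 ([BGKS15, MNV16]).** *For a packed bitvector of length $O(n)$, an $O(n)$-bit structure answering rank and select queries in $O(1)$ time can be built in $O(n/\log n)$ time.*

## 3 Technical Overview

### 3.1 Inverting the BWT

**Walking from the anchors.** Consider a constant alphabet, and let $\tau\approx\sqrt{\log n}$. Suppose that we know $O(n/\tau)$ *anchor* rows such that every LF walk meets one within $2\tau$ steps. We start a walk at each anchor and stop it at the next one. These walks cut the unknown text into short *phrases*.

We keep only a bitvector of the rows that the walks currently occupy. One step of all walks is a stable partition of this bitvector, which takes $O(n/\log n)$ time. We save the symbols read in each step. The bitvector does not tell us which walk read which symbol. To find out, we undo the partitions in reverse order, this time moving the partial phrases along. These have at most $n$ symbols in total, so a reverse step also takes $O(n/\log n)$ time.

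Sorting the phrases then reveals where each walk ended, and we join the phrases in constant time each. The total time is $O(\tau n/\log n+n/\tau)=O(n/\sqrt{\log n})$.

**Finding the anchors.** The time bound needs both sparsity and short gaps. Evenly spaced rows may cluster in the text, and random rows leave gaps much longer than $\tau$. Anchors that are defined by short contexts avoid both problems, and they form few intervals of rows.

To choose the contexts, we extract the frequencies of short substrings from the BWT. We build a surrogate text of length about $\sqrt n$ with similar frequencies and apply Theorem 2.3 to it.

This leaves the periodic regions. For a short period $H$, we select the rows whose context starts with a suitable number of copies of $H$. Computing $\mathrm{Rows}(H^e)$ for $e=1,2,\dots$ directly could take linear time. We show that the endpoints of these intervals form only $O(\sqrt n)$ arithmetic progressions.

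### 3.2 Reducing Counting Inversions to BWT Inversion

The known algorithms for counting inversions spend their time moving short packed records by radix sort. An inversion algorithm can move such records for us. Suppose that the records are listed in the order of their keys. We cut them into thin slices. The BWT of the strings "slice followed by key" is cheap to write down, because the part that depends on the keys is the same for all slices. Inverting it returns the slices in their original order. A matrix transposition turns this ability to undo a sort into the ability to sort.

## 4 Tools

### 4.1 Packed Scans

A *scan* is a deterministic procedure with a constant number of one-way input and output bit streams and a state of $O(\log^{2/3}n)$ bits. Each step either writes one bit or tries to read one bit, possibly finding that the stream has ended. The action and the next state must be computable in $\log^{O(1)}n$ time.

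**Lemma 4.1.** *After $O(\sqrt n)$-time preprocessing, any run of a scan with $t$ steps can be simulated on packed streams in $O(1+t/\log n)$ time.*

*Proof.* Let $c\ge1$ bound the number of input streams, and let $\beta=\lfloor\log n/(4c)\rfloor$. The next $\beta$ steps depend only on the state and on the next at most $\beta$ bits of each input. We tabulate their effect for all $n^{1/4+o(1)}$ possibilities. ∎

We use a constant number of different scans, with field widths kept in the state. We omit their preprocessing from the bounds below.

### 4.2 Packed Sorting and Unsorting

A *list* is a sequence of bit strings, called *records*, whose lengths may differ. Its *size* is the number of records plus their total length. We store each bit $a$ as $1a$ and end each record with $0$, so a scan can recognize record boundaries. Records of a common known length can be converted between this format and a packed array by a scan.

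**Definition 4.2 (Columns).** Let $c_1,\dots,c_m$ be $g$-bit keys, with bit 0 the least significant. For $d\in[0..g)$, stably sort the keys by $c_i\bmod 2^d$. *Column $d$* lists bit $d$ of the keys in this order.

The columns are known as the wavelet matrix [CNO15] and as the positional BWT [Dur14].

Let $\pi(i)$ be the position of $c_i$ after a stable sort of the keys. *Sorting* a list of $m$ records moves record $i$ to position $\pi(i)$. *Unsorting* is the inverse operation.

**Lemma 4.3.** *Let $g=O(\log^{2/3}n)$. Given $m$ packed $g$-bit keys and a list of $m$ records of size $S$, we can compute all columns, and sort or unsort the list, in $O(g(1+(S+mg)/\log n))$ time using $O(S+mg+\log n)$ bits.*

*Proof.* To sort, we perform rounds $d=0,\dots,g-1$. A scan outputs bit $d$ of each key in the current order, which gives column $d$. It also sends each key and its record to one of two groups, according to that bit. We then place the second group after the first.

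To unsort, we first compute the columns from the keys alone. We then undo the rounds for $d=g-1,\dots,0$. One scan recovers the two groups: it moves one record to the first group for each zero in column $d$ and moves the remaining records to the second. Another scan interleaves the groups as column $d$ prescribes.

Each round consists of $O(S+mg)$ scan steps, so Lemma 4.1 gives the bound. ∎

### 4.3 Compact Sorting Permutations

The next lemma is a standard form of partial rank queries.

**Lemma 4.4.** *Given $m\le n$ packed $g$-bit keys with $2^g\le2n$, we can build a structure that evaluates $\pi$ in $O(1)$ time. The construction takes $O(m+2^g)$ time and $O(m(g+\log\log n)+2^g\log n)$ bits.*

*Proof.* **Data structure.** Divide the sequence into blocks of $2^g\lceil\log n\rceil$ keys. For each block and each value $c$, store the number of keys that are smaller than $c$, or are equal to $c$ and precede the block. For each position $i$, store the number of occurrences of $c_i$ in its block up to and including $i$. The latter number takes $O(g+\log\log n)$ bits.

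**Queries.** The value $\pi(i)$ is the sum of two stored numbers.

**Construction.** One pass counts the keys of each value. A second pass, with $2^g$ running counters, fills both tables. ∎

## 5 Sparse Anchors Without the Text

### 5.1 Preliminaries

Throughout this section, $L\in[0..\sigma)^n$ is arbitrary and $b=\lceil\log\sigma\rceil\le\frac13\sqrt{\log n}$. We set
$$\tau=\big\lfloor\sqrt{\log n}/b\big\rfloor\ge3.$$
Then $\sigma^{3\tau}=n^{o(1)}$ and $n/\tau=\Theta(nb/\sqrt{\log n})$.

**Lemma 5.1.** *After preprocessing in $O(n/\tau)$ time and $O(nb)$ bits, we can evaluate $\mathrm{step}_X(x)$ in $O(b|X|)$ time for any nonempty $X$.*

*Proof.* Compute the columns of $L$ by Lemma 4.3 and equip them with rank queries. This takes $O(nb^2/\log n)=O(n/\tau)$ time.

To evaluate $\mathrm{step}_c(x)$, set $y=x$ and process the columns $d=0,\dots,b-1$. If bit $d$ of $c$ is zero, replace $y$ by the number of zeros among the first $y$ bits of the column. Otherwise, replace it by the number of ones among these bits plus the total number of zeros in the column. After $d$ rounds, $y$ counts the rows $i$ with $(L[i]\bmod2^d,i)\le(c\bmod2^d,x)$. The final value is therefore $\mathrm{step}_c(x)$. ∎

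### 5.2 Nonperiodic Rows

We call row $i$ *periodic* if $\mathrm{per}(\omega_i[1..3\tau-1])\le\tau/3$, and *nonperiodic* otherwise.

**Proposition 5.2.** *In $O(n/\tau)$ time and $O(nb)$ bits, we can compute the bitvector of a set $A_1$ of at most $360n/\tau$ rows such that every nonperiodic row $i$ satisfies $\Psi^d(i)\in A_1$ for some $d\in[0..\tau)$.*

*Proof.* Let $\rho=\lceil\sqrt n\rceil$. The construction has four steps.

1. For each $X\in[0..\sigma)^{3\tau-1}$, compute $f(X)=|\mathrm{Rows}(X)|$ using Lemmas 2.1 and 5.1.
2. Form a string $U$ by concatenating $\lceil f(X)/\rho\rceil$ copies of each $X$.
3. Apply Theorem 2.3 to $U$, and let $D=\{U[s..s+2\tau):s\in\mathsf S\}$.
4. Mark the rows of $A_1=\bigcup_{Y\in D}\mathrm{Rows}(Y)$, which is a union of disjoint intervals.

Since $\sum_Xf(X)=n$, the number of copies in $U$ lies between $n/\rho\ge\sqrt n/2$ and $n/\rho+\sigma^{3\tau}\le2\sqrt n$. Thus Theorem 2.3 applies, $|U|\le6\tau\sqrt n$, and $|\mathsf S|\le180\sqrt n$.

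For $X\in[0..\sigma)^{3\tau-1}$, let
$$h(X)=|\{d\in[0..\tau):X(d..d+2\tau]\in D\}|.$$
This number has two interpretations:

- If a copy of $X$ starts at position $u$ of $U$, then $h(X)=|\mathsf S\cap[u..u+\tau)|$ by consistency.
- If $i\in\mathrm{Rows}(X)$, then $h(X)=|\{d\in[0..\tau):\Psi^d(i)\in A_1\}|$.

For a nonperiodic row $i$, the string $X=\omega_i[1..3\tau-1]$ has a copy in $U$. Density gives $h(X)\ge1$, which is the required property.

To bound $|A_1|$, sum the second interpretation over all rows. Each $\Psi^d$ is a permutation, so the sum equals $\tau|A_1|$. The ranges $[u..u+\tau)$ of different copies are disjoint, and hence
$$\tau|A_1|=\sum_Xf(X)h(X)\le\rho\sum_X\lceil f(X)/\rho\rceil h(X)\le\rho|\mathsf S|\le360n.$$

Apart from Lemma 5.1 and writing the bitvector, the construction takes $n^{1/2+o(1)}$ time and space. Writing the bitvector takes $O(n/\log n+|A_1|)$ time. ∎

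### 5.3 Periodic Rows

A *root* is a Lyndon word $H$ with $|H|\le\tau/3$. Let $t_H=\lceil\tau/|H|\rceil$. Let $e_H(i)$ be the largest $e$ such that $H^e$ is a prefix of $\omega_i$, or $\infty$ if there is no largest one.

**Definition 5.3.** The set $A_2$ consists of the rows $i$ such that, for some root $H$, the value $e_H(i)$ is a finite positive multiple of $t_H$. We call such an $H$ a *root of $i$*.

**Lemma 5.4.** *Every row of $A_2$ has exactly one root, and $|A_2|\le3n/\tau$.*

*Proof.* Suppose that $i$ and $\Psi^d(i)$ belong to $A_2$, where $0\le d\le\tau/3$. Let $H$ and $H'$ be roots of these rows, of lengths $p$ and $p'$. We show that $H=H'$ and $d=0$.

The string $\omega_i[1..\tau]$ has period $p$, and $\omega_i(d..d+\tau]$ has period $p'$. Their overlap $\omega_i(d..\tau]$ has length at least $2\tau/3\ge p+p'$, so it has period $\gcd(p,p')$. The overlap starts with $H'$ and also with a rotation of $H$. Both are primitive, so $p=\gcd(p,p')=p'$.

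Thus $H'$ is the rotation of $H$ by $d\bmod p$. Both are Lyndon words, so $H'=H$ and $p$ divides $d$. It follows that $e_H(i)-e_H(\Psi^d(i))=d/p<t_H$. This difference is a multiple of $t_H$, so $d=0$.

In particular, the sets $\Psi^d(A_2)$ for $0\le d\le\tau/3$ are pairwise disjoint. There are more than $\tau/3$ of them, each of size $|A_2|$. ∎

**Lemma 5.5.** *If row $i$ is periodic, then either $\Psi^d(i)\in A_2$ for some $d\in[0..2\tau)$, or $i$ lies on a cycle of $\mathrm{LF}$ of length at most $\tau/3$.*

*Proof.* Let $p=\mathrm{per}(\omega_i[1..3\tau-1])$. The string $\omega_i[1..p]$ is primitive, so $H=\omega_i(d_0..d_0+p]$ is a root for some $d_0\in[0..p)$. Since $\tau/p\ge3$,
$$e:=e_H(\Psi^{d_0}(i))\ge\lfloor3\tau/p\rfloor-1\ge t_H.$$
We distinguish two cases.

- Suppose that $e$ is finite. Let $d=d_0+p\,(e\bmod t_H)<p\,t_H<2\tau$. Then $e_H(\Psi^d(i))=e-(e\bmod t_H)$ is a positive multiple of $t_H$, so $\Psi^d(i)\in A_2$.
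- Suppose that $e=\infty$. Then $\omega_i$ has period $p$, so $\Psi^p$ maps the set $J=\{j:\omega_j=\omega_i\}$ to itself. For every $j\in J$, we have $\mathrm{read}(\Psi^p(j),p)=\omega_i[1..p]$. By Lemma 2.1(3), $\Psi^p$ is increasing on $J$. An increasing permutation of a finite set is the identity, so $\Psi^p(i)=i$. ∎

**Proposition 5.6.** *We can compute the bitvector of $A_2$ in $O(n/\tau)$ time and $O(nb)$ bits.*

*Proof.* We enumerate the $n^{o(1)}$ roots by brute force. Fix a root $H$, and let $g=\mathrm{step}_H$. Define $x_0=0$, $y_0=n$, $x_{e+1}=g(x_e)$, and $y_{e+1}=g(y_e)$. By Lemma 2.1, $\mathrm{Rows}(H^e)=(x_e..y_e]$. Monotonicity of $g$ gives $x_e\le x_{e+1}\le y_{e+1}\le y_e$. Therefore,
$$\{i:e_H(i)=e\}=(x_e..x_{e+1}]\cup(y_{e+1}..y_e]. \tag{2}$$
We process $H$ in two steps.

1. *Describe both sequences by arithmetic progressions.* By Lemma 2.1(2), the function $v(x)=g(x)-x$ is nonincreasing. The increments $x_{e+1}-x_e=v(x_e)$ are thus nonnegative and nonincreasing. Their sum is at most $n$, so they take at most $\sqrt{2n}$ distinct positive values.

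   Given a term $x_e$ with $v(x_e)>0$, find by binary search the largest $x'$ with $v(x')=v(x_e)$. The sequence advances by $v(x_e)$ until it first exceeds $x'$, and one division locates that term. We repeat from there until the increment is zero, after which the sequence is constant.

   The decrements $y_e-y_{e+1}=-v(y_e)$ are also nonnegative and nonincreasing, and we treat $(y_e)$ symmetrically. This step evaluates $g$ at $O(\sqrt n\log n)$ points.

2. *Mark the rows.* For $e=t_H,2t_H,\dots$, mark the rows in (2), reading the endpoints from the progressions in one forward pass. Stop at the first $e$ for which (2) is empty, since both sequences are constant from then on. Every earlier $e$ marks at least one row. The time is therefore $O(\sqrt n)$ plus the number of marked rows.

By Lemma 5.4, no row is marked for two different roots. After the preprocessing of Lemma 5.1, the total time is $n^{1/2+o(1)}+O(n/\log n+|A_2|)=O(n/\tau)$. The progressions of one root occupy $O(\sqrt n)$ words. ∎

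### 5.4 The General Construction

**Theorem 5.7.** *In $O(n/\tau)$ time and $O(nb)$ bits, we can compute the bitvector of a set $A$ of $O(n/\tau)$ rows with the following property. For every row $r$, there is $d\in[1..2\tau]$ such that $\mathrm{LF}^d(r)\in A\cup\{r\}$.*

*Proof.* Let $A=A_1\cup A_2$. The bounds on time, space, and size follow from Proposition 5.2, Lemma 5.4, and Proposition 5.6.

Given $r$, let $i=\mathrm{LF}^{2\tau}(r)$. By Proposition 5.2 and Lemma 5.5, there are two cases. If $\Psi^{d'}(i)\in A$ for some $d'\in[0..2\tau)$, take $d=2\tau-d'$. Otherwise, $i$ and $r$ lie on a cycle of length at most $\tau/3$, and we take $d$ to be its length. ∎

## 6 Inverting the BWT

### 6.1 Problem Definition

The following problem captures both definitions of the BWT.

> **Problem 6.1: LF Decoding**
>
> **Input:** A packed string $L\in[0..\sigma)^n$, where $2\le\sigma\le n$, and the bitvector of a set $Q$ of rows.
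>
> **Output:** The packed concatenation of the strings $W_r$, for $r\in Q$ in increasing order. Here $W_r=\mathrm{read}(r,d)$, where $d\ge1$ is the least integer with $\mathrm{LF}^d(r)\in Q$.

Since $\mathrm{LF}$ is a permutation, different walks read different rows. The output thus has at most $n$ symbols.

### 6.2 Combinatorial Results

Assume that $b\le\frac13\sqrt{\log n}$, and let $A$ be the set from Theorem 5.7. Put $M=A\cup Q$ and $M'=M\setminus Q$. For a row $i$ whose cycle meets $M$, let $d(i)\ge1$ be the least integer with $\mathrm{LF}^{d(i)}(i)\in M$. We define
$$\mathrm{next}(i)=\mathrm{LF}^{d(i)}(i),\qquad P_i=\mathrm{read}(i,d(i)),$$
and call $P_i$ the *phrase* of $i$. These definitions give
$$(P_i,\mathrm{next}(i))=\begin{cases}\big(L[i],\ \mathrm{LF}(i)\big)&\text{if }\mathrm{LF}(i)\in M,\\ \big(P_{\mathrm{LF}(i)}L[i],\ \mathrm{next}(\mathrm{LF}(i))\big)&\text{otherwise.}\end{cases} \tag{3}$$

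By Theorem 5.7, $d(r)\le2\tau$ for every $r\in M$. The function $\mathrm{next}$ permutes $M$. We call a row *open* if $\mathrm{next}$ sends it to $M'$, and we write $M^{\rm op}$ for the set of open rows in $M$. Then $|M^{\rm op}|=|M'|=O(n/\tau)$.

For $r_0\in Q$, let $r_{k+1}=\mathrm{next}(r_k)$, and let $r_t$ be the first row of this sequence that is not open. Then
$$W_{r_0}=P_{r_t}\cdots P_{r_1}P_{r_0}. \tag{4}$$

**Example 6.2.** For $L=\texttt{annb0aa}$, the walk from row 1 visits the rows $1,2,6,3,7,4,5$. If $Q=\{1\}$ and $M=\{1,3\}$, then $P_1=\texttt{ana}$ and $P_3=\texttt{0ban}$. Row 1 is open, row 3 is not, and $W_1=P_3P_1=\texttt{0banana}$.

To describe all walks together, let $V_0=M$ and, for $j\ge1$, let
$$R_j=\mathrm{LF}(V_{j-1}),\qquad V_j=R_j\setminus M.$$

**Lemma 6.3.** *The following properties hold:*

1. *$V_{2\tau}=\emptyset$ and $\sum_j|V_j|\le n$. For each $j$, the phrases of the rows in $V_j$ have total length at most $n$.*
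2. *Each row $a\in M'$ belongs to exactly one set $R_j$; denote this index by $j(a)$. The function $\mathrm{next}$ is an order-preserving bijection from $M^{\rm op}$, ordered by $(|P_r|,P_r,r)$, to $M'$, ordered by $(j(a),a)$.*

*Proof.* By induction, $V_j=\{\mathrm{LF}^j(r):r\in M,\ d(r)>j\}$. In particular, $V_{2\tau}=\emptyset$. If $i\in V_j$, then $j$ is the least nonnegative integer with $\Psi^j(i)\in M$. The sets $V_j$ are therefore disjoint, and $\sum_{r\in M}d(r)=\sum_j|V_j|\le n$. The phrase of $\mathrm{LF}^j(r)\in V_j$ has length $d(r)-j$, which completes the proof of (1).

Similarly, $R_j\cap M=\{\mathrm{next}(r):r\in M,\ d(r)=j\}$. As $\mathrm{next}$ permutes $M$, the index $j(a)$ is unique, and $j(\mathrm{next}(r))=|P_r|$ for $r\in M^{\rm op}$. Among rows whose phrases have equal length, the two orders agree by Lemma 2.1(3). ∎

### 6.3 Algorithms

**Theorem 6.4.** *LF Decoding can be solved deterministically in $O(n\min\{1,\log\sigma/\sqrt{\log n}\})$ time using $O(n\log\sigma)$ bits.*

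*Proof.* If $b>\frac13\sqrt{\log n}$, apply Lemma 4.4 to $L$. This gives constant-time access to $\mathrm{LF}$ in $O(nb)$ bits, and we follow the walks one symbol at a time in $O(n)$ total time.

Assume now that $b\le\frac13\sqrt{\log n}$. The algorithm has five steps.

1. *Compute the anchors.* Obtain $A$ from Theorem 5.7, and compute the bitvectors of $M$ and $M'$.

2. *Advance all walks.* For $j=1,\dots,2\tau$, regard the bitvector of $V_{j-1}$ as a list of one-bit records. Sort it with the keys $L$ (Lemma 4.3). The result is the bitvector of $R_j$. Using scans, compute the bitvector of $V_j$ and save three sequences, each listed in increasing order of rows:
   - $C_j$, the symbols $L[i]$ for $i\in V_{j-1}$;
   - $E_j$, which tells for each row of $R_j$ whether it lies in $Q$, in $M'$, or in $V_j$;
   - $G_j$, a bitvector that tells for each row of $M'$ whether it lies in $R_j$.

3. *Recover the phrases.* The record of a row $i$ is a flag bit, indicating whether $i$ is open, followed by $P_i$. Let $Z_j$ list the records of the rows of $V_j$ in increasing order of rows. The list $Z_{2\tau}$ is empty. For $j=2\tau,\dots,1$, we obtain $Z_{j-1}$ as follows.
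   - Scan $E_j$ and $Z_j$ to form a list indexed by $R_j$. A row of $V_j$ keeps its record. A row of $M$ receives only a flag, which is set if the row lies in $M'$.
   - Unsort this list with the keys $C_j$. Since $\mathrm{LF}$ orders rows by $(L[i],i)$, the entry of $\mathrm{LF}(i)$ moves to the position of $i$ in $V_{j-1}$.
   - Append to each entry the corresponding symbol of $C_j$.

   By (3), the result is $Z_{j-1}$.

4. *Link the phrases.* Scan $Z_0$ together with the bitvectors of $M$ and $Q$. This produces the bitvector of $M^{\rm op}$ and two arrays, which hold the phrases of $M^{\rm op}$ and of $M'$. We store a phrase $P$ as the integer whose binary expansion is a one followed by the symbols of $P$. These integers have at most $2\tau b+1$ bits, and their order is that of the pairs $(|P|,P)$.

   Apply Lemma 4.4 to the array for $M^{\rm op}$. Apply Theorem 2.4 to the bitvectors of $M^{\rm op}$ and $M'$, and to $G=G_1G_2\cdots G_{2\tau}$.

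   We can now compute $\mathrm{next}(r)$ for $r\in M^{\rm op}$ in constant time. A rank query gives the index $x$ of $r$ in $M^{\rm op}$. Then $\pi(x)$ is the position of $r$ in the order by $(|P_r|,P_r,r)$. The ones of $G$ list the rows $a\in M'$ in the order by $(j(a),a)$. By Lemma 6.3(2), the $\pi(x)$th one represents $\mathrm{next}(r)$. Its offset within the corresponding $G_j$ is the index of $\mathrm{next}(r)$ in $M'$. This index gives the phrase of $\mathrm{next}(r)$ and, through a select query, the row itself.

5. *Write the output.* By a scan, compute the concatenation $Y$ of the phrases of $Q$, together with a bitvector that marks where the phrases of open rows start in $Y$. We fill the output from right to left, enumerating the marks and the rows of $Q\cap M^{\rm op}$ with select queries. Each fragment of $Y$ between consecutive marks is copied as a whole. At the mark of a row $r_0$, we follow $\mathrm{next}$ and prepend $P_{r_1},\dots,P_{r_t}$. By (4), the output is correct.

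Steps 2 and 3 consist of $O(\tau)$ rounds. By Lemma 6.3(1), each round handles lists of size $O(nb)$, so it takes $O(nb^2/\log n)$ time. These steps take $O(nb/\sqrt{\log n})$ time in total. Steps 1 and 4 take $O(n/\tau)$ time. Step 5 copies $O(n/\tau)$ fragments of total length at most $n$. It also visits each row of $M'$ at most once and copies its phrase in constant time. The overall time is $O(nb/\sqrt{\log n})$.

The sequences $C_j$ and $E_j$ occupy $O(nb)$ bits in total by Lemma 6.3(1), and $|G|=2\tau|M'|=O(n)$. The structures of Step 4 use $O(\tau b)$ bits for each of $O(n/\tau)$ rows, plus $O(n)$ bits. Only a constant number of other lists and bitvectors are kept at any time. The space is thus $O(nb)$ bits. ∎

*Proof of Theorem 1.1.* For a collection, $q$ is the number of zeros in $L$. We find it by Lemma 5.1, or directly if $b>\frac13\sqrt{\log n}$. Apply Theorem 6.4 with $Q=[1..q]$. By (1), the output is $0T_1\cdots0T_q$.

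For the definition with rotations, apply Theorem 6.4 with $Q=\{r\}$. The walk returns to $r$ after $|W_r|$ steps, so $T=\mathrm{read}(r,n)$ is the length-$n$ suffix of a power of $W_r$. Repeated doubling produces it in $O(\log n+nb/\log n)$ time. ∎

## 7 Reducing Dictionary Matching to BWT Inversion

### 7.1 Problem Definitions

In *Counting Inversions*, we are given $a_1,\dots,a_m\in[0..m)$ and must count the pairs $i<j$ with $a_i>a_j$. In *Dictionary Matching*, we are given a packed binary text of some length $t$ and $\lfloor t/\log t\rfloor$ packed patterns of length $2\lfloor\log t\rfloor$. We must decide whether the text contains one of the patterns.

**Theorem 7.1 ([KK25, Theorem 1.3]).** *In the word RAM with word size $\Theta(\log N)$, if Counting Inversions on inputs of at most $N$ bits can be solved in $T(N)$ time, then Dictionary Matching on inputs of at most $N$ bits can be solved in $O(T(N))$ time.*

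Throughout this section, we assume the hypothesis of Theorem 1.2. Let $m=2^\lambda$ be a sufficiently large power of two. We use the tools of Section 4 with $n=m$. Put $\gamma=\lambda^{\epsilon/5}$, and round the following values up to powers of two:
$$s\approx\sqrt\lambda/\gamma^3,\qquad k\approx\sqrt\lambda/\gamma,\qquad K\approx\gamma\sqrt\lambda.$$
Then $\lambda^{1/5}\le s\le k\le K=O(\lambda^{3/5})$, and
$$Ks=\Theta(k^2),\qquad \frac Ks\cdot\frac{k}{\lambda^{1/2+\epsilon}}=\Theta\Big(\frac{k^2}\lambda\Big). \tag{5}$$

### 7.2 Combinatorial Results

We identify an $\ell$-bit key with its binary expansion, whose last bit is the least significant. In a collection, the bits 0 and 1 are written as the letters 1 and 2.

**Lemma 7.2.** *Let $X_1,\dots,X_m\in\{0,1\}^\ell$. For $Y\in\{0,1\}^{\le\ell}$, let $I_Y$ be the interval occupied by the strings ending with $Y$ after a stable sort by the last $|Y|$ bits. The BWT of the collection is the concatenation of the following blocks, taken in lexicographic order of $Y$:*

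- *the fragment $I_Y$ of column $|Y|$, written in letters, if $|Y|<\ell$;*
- *$|I_Y|$ end markers, if $|Y|=\ell$.*

*Proof.* In Definition 2.2, the pairs with the same suffix $Y$ are consecutive and ordered by string index. These groups appear in lexicographic order of $Y$. Within $I_Y$, the strings are also ordered by index, and column $|Y|$ lists the bits that precede $Y$. ∎

**Lemma 7.3.** *Let $a_1,\dots,a_m$ be a permutation of $[0..m)$, and let $X_i$ be the reversed $\lambda$-bit expansion of $a_i$. For each $d\in[0..\lambda)$, divide column $d$ of $X_1,\dots,X_m$ into consecutive groups of $m/2^d$ bits. The number of inversions equals the number of pairs, over all columns, that consist of a one and a later zero in the same group.*

*Proof.* A group of column $d$ corresponds to the values with a given $d$-bit prefix. It lists their next bits in order of index. Two distinct values contribute different bits to a common group exactly once, namely when $d$ is the length of their longest common prefix. The larger value contributes the one. ∎

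### 7.3 Algorithms

**Proposition 7.4.** *Let $\ell\le\lambda/2$. Given the columns of $X_1,\dots,X_m\in\{0,1\}^\ell$, we can compute the packed sequence $X_1,\dots,X_m$ in $O(m\ell/\lambda^{1/2+\epsilon})$ time.*

*Proof.* The interval $I_{cY}$ follows from $I_Y$ by rank queries on column $|Y|$, as in Lemma 5.1. By Lemma 7.2, we can therefore write the BWT in $O(2^\ell+m\ell/\lambda)$ time. It has length $m(\ell+1)$. We invert it with the assumed algorithm. A scan then removes the end markers and turns the letters back into bits. ∎

The next two propositions show that $K$-bit records can now be moved as fast as Lemma 4.3 moves $k$-bit records.

**Proposition 7.5.** *Given $m$ keys of $2k$ bits and $m$ records of $K$ bits, we can unsort the records in $O(mk^2/\lambda)$ time.*

*Proof.* Let $c_1,\dots,c_m$ be the keys. We proceed in three steps.

1. Compute the columns of the keys in $O(mk^2/\lambda)$ time (Lemma 4.3).

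2. Cut every record into $K/s$ slices of $s$ bits, and form one packed array for each slice position. Halving all records $\log(K/s)$ times by scans does this in $O(mK\log K/\lambda)$ time. At the end, we reassemble the unsorted arrays in the same way.

3. Unsort each array $z_1,\dots,z_m$ as follows. Consider the unknown strings $X_i=z_{\pi(i)}\,c_i$ of length $s+2k$. Their first $2k$ columns are those of the keys. After a stable sort by the last $2k$ bits, their first $s$ bits appear in the order $z_1,\dots,z_m$. The remaining columns are therefore those of the given array, and we compute them in $O(ms^2/\lambda)$ time. Proposition 7.4 now returns $X_1,\dots,X_m$, and a scan extracts $z_{\pi(1)},\dots,z_{\pi(m)}$.

Since $\log K=O(s)$, the total time is
$$O\Big(\frac{mk^2}\lambda+\frac{mKs}\lambda+\frac Ks\cdot\frac{mk}{\lambda^{1/2+\epsilon}}\Big),$$
which is $O(mk^2/\lambda)$ by (5). ∎

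**Proposition 7.6.** *Given $m$ keys of $k$ bits and $m$ records of $K$ bits, we can sort the records in $O(mk^2/\lambda)$ time.*

*Proof.* Divide the sequence into blocks of $B=2^{2k}$ records. Each record has a block number and a $2k$-bit offset within its block. We proceed in four steps.

1. *Sort the offsets.* In each block, sort the keys together with their offsets by Lemma 4.3. This takes $O(mk^2/\lambda)$ time in total. Let $c'_1,\dots,c'_m$ be the resulting sequence of offsets. Thus $c'_i$ identifies the record that belongs at position $i$ when each block is sorted.

2. *Transpose the records* from the order (block, offset) to the order (offset, block). Let $u$ be the least power of two with $u\ge\lambda$. Write an offset as (high, low), where low lies in $[0..u)$.
   - Copy groups of $u$ records to obtain the order (high, block, low).
   - Sort by low, using Lemma 4.3, to obtain (low, high, block).
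   - Copy $B$ contiguous fragments to obtain (high, low, block).

   This takes $O(mK\log\lambda/\lambda)$ time, which is $O(mk^2/\lambda)$ by (5).

3. *Sort the blocks.* Every block of $c'$ contains each offset once. A stable sort of $c'$ thus orders its entries by (offset, block), which is the current order of the records. Unsort the records with the keys $c'$ by Proposition 7.5. Position $i$ receives the record with offset $c'_i$ from its own block. Every block is now stably sorted.

4. *Merge the blocks.* For each key value in increasing order, and for each block in turn, copy the records with that key to the output. They form a contiguous fragment, which we locate by binary search in the sorted keys from Step 1. This takes $O(k2^km/B+mK/\lambda)=O(mk^2/\lambda)$ time. ∎

*Proof of Theorem 1.2.* Replace the input values by their ranks in a stable sort. Append larger values in increasing order until the length is a power of two $m=2^\lambda$. This takes linear time, preserves the number of inversions, and gives a permutation of $[0..m)$.

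Let $X_i$ be as in Lemma 7.3, padded with leading zeros so that its length is a multiple of $K$. We compute the columns in $\lceil\lambda/K\rceil$ phases. The phase for columns $[d..d+K)$ starts with the strings stably sorted by their last $d$ bits and has three steps.

1. Pack the next $K$ bits of each string into a record. This takes $O(m)$ time.
2. Repeat the following $K/k$ times, taking the next $k$ bits of each record as its key. Compute the $k$ columns of these keys by Lemma 4.3, and sort the records by Proposition 7.6. Each repetition takes $O(mk^2/\lambda)$ time.
3. Prepare the next phase by stably sorting the full strings on these $K$ bits. Counting sort does this in $O(m)$ time.

The total time is
$$O\Big(\frac{m\lambda}K+\frac\lambda k\cdot\frac{mk^2}\lambda\Big)=O\Big(\frac{m\sqrt\lambda}\gamma\Big)=O(m\log^{1/2-\epsilon/5}m).$$

It remains to count the pairs in Lemma 7.3. Cut each column into chunks whose length is a power of two in $(\lambda/4,\lambda/2]$. For each chunk and group size, a lookup table gives the number of ones and the number of relevant pairs inside the chunk. If a group spans several chunks, a running count of its ones accounts for the pairs across chunks. All columns together take $O(m)$ time.

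An array stored in $N$ bits, one entry per word, has $O(N/\log N)$ entries. The bound for Dictionary Matching therefore follows from Theorem 7.1. ∎
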